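\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Free pairs in subnormal subgroups]{Free pairs in subnormal subgroups of
division rings with uncountable center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a division ring with uncountable center $k$. We prove that every
noncentral subnormal subgroup of $D^{\times}$ contains a noncyclic free subgroup,
which settles a conjecture of Gon\c{c}alves and Mandel for all such division rings.
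We also determine, in characteristic $0$, which elements of $D^{\times}$ belong to a
free pair, and we prove that $D^{\times}/k^{\times}$ is $C^{\ast}$-simple.
\end{abstract}

\maketitle


\section{Introduction}\label{S:Intro}

Gon\c{c}alves and Mandel conjectured in \cite{GM86} that every noncentral subnormal
subgroup $N$ of the multiplicative group $D^{\times}$ of a division ring $D$ contains
a noncyclic free subgroup. For normal subgroups the problem goes back to Lichtman,
who solved it when $N$ has a nonabelian nilpotent-by-finite subgroup \cite{Li78}, and
for division rings arising from polycyclic-by-finite groups and from
finite-dimensional Lie algebras \cite{Li82,Li87}. The conjecture holds when $D$ is
finite-dimensional over its center \cite{Go84}. It also holds when $N$ contains a
nonabelian solvable subgroup \cite{HB18,DD23} or, more generally, a nonabelian
locally generalized radical subgroup \cite[Theorem~2.3]{CH26}.

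Suppose now that the center of $D$ is uncountable and that $D$ is not commutative.
Makar-Limanov \cite{ML84} found free subsemigroups in $D^{\times}$. Reichstein and
Vonessen \cite{RV95} found free subgroups, provided that some noncentral element is
algebraic over the center, and Chiba \cite{Ch96} removed this proviso. For subnormal
subgroups, and even for normal ones, a proviso of this kind has remained. The best
result we know of in this direction is due to Hai, Khanh and Bien
\cite[Theorem~5.3]{HKB18}, following work of Gon\c{c}alves and Shirvani \cite{GS09}:
an almost subnormal subgroup contains a noncyclic free subgroup if it contains a
noncentral \emph{algebraic} element. This never applies when the center is
$\mathbb{C}$, for instance. In this paper we prove the conjecture for all division
rings with uncountable center, in every characteristic. We do not settle the case of
a countable center.

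\medskip

We fix some terminology before stating the results.

Two elements of a group form a \emph{free pair} if they freely generate a free
subgroup of rank $2$. A subgroup $N$ of a group $G$ will be called \emph{almost
ascendant} if there is an ascending chain of subgroups
$(N_{\alpha})_{\alpha\leq\gamma}$, indexed by ordinals, such that $N_0=N$,
$N_{\gamma}=G$, each $N_{\alpha}$ is normal or of finite index in $N_{\alpha+1}$, and
$N_{\beta}=\bigcup_{\alpha<\beta}N_{\alpha}$ for limit ordinals $\beta$. Subnormal
subgroups, ascendant subgroups and the almost subnormal subgroups of Hartley
\cite{Ha89} are all almost ascendant.

Our main theorem produces a free pair from any prescribed noncentral element.

\begin{theorem}\label{T:Main}
  Let $D$ be a division ring with uncountable center, let $N$ be an almost ascendant
  subgroup of $D^{\times}$, and let $v\in N$ be noncentral in $D$. Then there exists
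  $u\in N$ such that $\{u,v^{-1}uv\}$ is a free pair. In particular, every noncentral
  subnormal subgroup of $D^{\times}$ contains a noncyclic free subgroup.
\end{theorem}

It follows that an ascendant subgroup in which every element has a central power is
central. This is \cite[Conjecture~2]{CH26} for uncountable centers.

The proof of Theorem~\ref{T:Main}, given in Section~\ref{S:Main}, shares its use of specializations and valuations with
Ferreira and Gon\c{c}alves \cite{FG15}. They link the division ring under study, by a
specialization, to a second division ring, in which a valuation certifies that a pair
$\{u,v^{-1}uv\}$ is free. Their second ring is a finite-dimensional algebra, and the
valuation singles out an eigenvalue of $u$. An arbitrary $D$ offers no such algebra,
and our specialization runs in the opposite direction, from a division ring of
rational functions over $D$. What is then needed is an order of pole at $t=a$, for a
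noncentral $a\in D$ which may be transcendental. We obtain one from the socle series
of the $D[t]$-module $D(t)/D[t]$.

The same method applies to pairs that have $v$ itself as a member. Let $k$ be the
center of $D$, and write $\bar{x}$ for the image of $x$ in $D^{\times}/k^{\times}$.
We call $u\in D^{\times}$ a \emph{partner} of $v$ if $\bar{u}$ has infinite order and
$\langle\bar{u},\bar{v}\rangle$ is the free product of $\langle\bar{u}\rangle$ and
$\langle\bar{v}\rangle$.

\begin{theorem}\label{T:Partner}
  Let $D$ be a division ring with uncountable center $k$, and let
  $v\in D\setminus k$.
  \begin{enumerate}[(i)]
  \item If $\bar{v}$ has finite order, then $v$ has a partner.\label{P:1}
  \item Suppose that $\bar{v}$ has infinite order, and that either $\charac k=0$ or
    the equation $vx-xv=1$ has no solution in $D$. Then $v$ has a partner if and only
    if some element of $D$ commutes with no positive power of $v$.\label{P:2}
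  \end{enumerate}
  Moreover, finitely many noncentral elements that have partners have a common
  partner.
\end{theorem}

Thus, in characteristic $0$, the evident necessary condition for $v$ to belong to a
free pair is also sufficient. Free products with an algebraic factor, as in
\eqref{P:1}, are the subject of \cite{GS09}; the point of Theorem~\ref{T:Partner} is
that $v$ may be transcendental. For finitely generated division algebras we obtain
the property $P_{\mathrm{nai}}$ of Bekka, Cowling and de la Harpe \cite{BCH94}.

\begin{theorem}\label{T:Naive}
  Let $D$ be finitely generated as a division algebra over its center $k$, where $k$
  is uncountable and of characteristic $0$. Then any finitely many noncentral
  elements of $D$ have a common partner.
\end{theorem}

\begin{proof}
  Let $v\in D\setminus k$. If each generator of $D$ commutes with a positive power of
  $v$, then a single positive power commutes with all of them, and $\bar{v}$ has
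  finite order. So one of the two parts of Theorem~\ref{T:Partner} gives $v$ a
  partner, and the last assertion of that theorem finishes the proof.
\end{proof}

Property $P_{\mathrm{nai}}$ was introduced as a means of proving that reduced group
$C^{\ast}$-algebras are simple; see \cite{BCH94,Po08} for linear groups. That
conclusion holds here with no hypothesis on the generators or on the characteristic.

\begin{theorem}\label{T:Cstar}
  Let $D$ be a division ring with uncountable center $k$. Then the reduced
  $C^{\ast}$-algebra of the discrete group $D^{\times}/k^{\times}$ is simple and has
  a unique tracial state.
\end{theorem}

Theorems~\ref{T:Partner} and \ref{T:Cstar} are proved in Sections~\ref{S:Partner} and
\ref{S:Cstar}.


\section{Main tools}\label{S:Tools}

This section contains the specialization argument and the criterion of freedom on
which all the proofs rest.

Let $G$ be a group and let $F$ be a nonempty subset of $G$ with $F=F^{-1}$. The letter
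$F$ will always denote a set of this kind. An \emph{$F$-word} is an expression
$$
W(x)=x^{n_0}f_1x^{n_1}\cdots f_lx^{n_l},\qquad
l\geq 0,\quad n_i\in\Z\setminus\{0\},\quad f_i\in F.
$$
An element $u$ of $G$, or of a group containing $G$, is \emph{$F$-free} if
$W(u)\neq 1$ for every $F$-word $W$.

\begin{lemma}\label{L:Words}
  Let $u$ be $F$-free and let $v\in F$.
  \begin{enumerate}[(i)]
  \item For every $F$-word $W$, the element $W(u)$ does not commute with
    $v$.\label{W:1}
  \item The pair $\{u,v^{-1}uv\}$ is free.\label{W:2}
  \item The elements $u^n$, for $n\neq 0$, and $(uvu^{-1})(u^2vu^{-2})$ are
    $F$-free.\label{W:3}
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{W:1} If $W$ begins with $x^{n_0}$, then $x^{n_0}vWv^{-1}W^{-1}x^{-n_0}$ is
  an $F$-word, with last factor $x^{-2n_0}$. Its value at $u$ is therefore not $1$.

  \eqref{W:2} A nontrivial element of the free group on $x,y$ is conjugate to a
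  reduced word that begins and ends with a nonzero power of $x$. The substitution
  $y=v^{-1}xv$ turns such a word into an $F$-word.

  \eqref{W:3} Let $V$ be $x^n$ or $xvxvx^{-2}$. Every nonzero power of $V$ is an
  $F$-word, after adjacent powers of $x$ are merged. Hence $W(V(x))$ is an $F$-word
  whenever $W$ is.
\end{proof}

Let $E$ be a division ring. All indeterminates will be central. We write $E(t)$ for
the division ring of quotients of $E[t]$, and we call $E(t_1,\dots,t_m)$ a
\emph{rational extension} of $E$. If $\alpha$ is central in $E$, the embedding of
$E(t)$ in $E((t-\alpha))$ defines a valuation $\nu_{\alpha}$ on $E(t)$. Its valuation
ring maps onto $E$ by a homomorphism $\pi_{\alpha}$ which fixes $E$ and sends $t$ to
$\alpha$. This is a specialization from $E(t)$ to $E$ in the sense of \cite{FG15}.
Freedom lifts through every $\pi_{\alpha}$, and it descends through most of them. The
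descent is the familiar use of an uncountable center; compare
\cite{ML84,RV95,Ch96,BR14}.

\begin{lemma}\label{L:Spec}
  Let $E$ be a division ring with uncountable center, and let $F_1,\dots,F_n$ be
  countable subsets of $E^{\times}$. Suppose that, for each $i$, some rational
  extension of $E$ contains an $F_i$-free element. Then $E^{\times}$ contains an
  element which is $F_i$-free for all $i$.
\end{lemma}

\begin{proof}
  A nonzero polynomial over $E$ has only finitely many central roots. So a nonzero
  element $y$ of $E(t)$ satisfies $\nu_{\alpha}(y)=0$ for all but finitely many
  central $\alpha$. Let $u\in E(t)^{\times}$ be $F_i$-free. Since there are countably
  many $F_i$-words, for all $\alpha$ outside a countable set we have
  $\nu_{\alpha}(u)=0$ and $\nu_{\alpha}(W(u)-1)=0$ for every $F_i$-word $W$. For
  these $\alpha$,
  $$
  W(\pi_{\alpha}(u))-1=\pi_{\alpha}(W(u)-1)\neq 0,
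  $$
  that is, $\pi_{\alpha}(u)$ is $F_i$-free.

  Rational extensions of $E$ have uncountable centers too. Removing one indeterminate
  at a time, we find an $F_i$-free element $u_i\in E^{\times}$ for each $i$. Choose
  distinct central elements $\alpha_1,\dots,\alpha_n$ and, by Lagrange interpolation,
  a polynomial $u\in E[t]$ with $\pi_{\alpha_i}(u)=u_i$. For an $F_i$-word $W$ we have
  $\pi_{\alpha_i}(W(u))=W(u_i)\neq 1$. Thus $u$ is $F_i$-free for all $i$, and by the
  first paragraph so is $\pi_{\alpha}(u)$ for a suitable $\alpha$.
\end{proof}

For $a,a'\in E$, consider the additive subgroup
$$
B_E(a,a')=\{ax-xa' : x\in E\}.
$$
We regard a rational extension $E'=E(t_1,\dots,t_m)$ as a subring of the iterated
Laurent series ring $E((t_1))\cdots((t_m))$. The map $x\mapsto ax-xa'$ acts on each
coefficient separately, which gives the following fact.

\begin{lemma}\label{L:Coeff}
  Let $E'$ be a rational extension of $E$ and let $a,a'\in E$. Then every coefficient
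  of an element of $B_{E'}(a,a')$ lies in $B_E(a,a')$. In particular,
  $B_{E'}(a,a')\cap E=B_E(a,a')$.\qed
\end{lemma}

We now define the order of a pole. Put $R=E[t]$ and $Q=E(t)$, and view $Q$ as a right
$R$-module. Define submodules
$$
R=Q_0\subseteq Q_1\subseteq Q_2\subseteq\cdots
$$
by letting $Q_n/Q_{n-1}$ be the sum of all simple submodules of $Q/Q_{n-1}$. If $E$ is
commutative, $Q_n$ consists of the rational functions whose finite poles have order at
most $n$.

\begin{lemma}\label{L:Pole}
  Let $n\geq 1$, let $a_1,\dots,a_n,d_0,\dots,d_n\in E$, with $d_0,d_n\neq 0$, and let
  $$
  y=d_0(t-a_1)^{-1}d_1(t-a_2)^{-1}\cdots d_{n-1}(t-a_n)^{-1}d_n.
  $$
  Then $y\in Q_n$. Furthermore, $y\in Q_{n-1}$ if and only if
  $d_j\in B_E(a_j,a_{j+1})$ for some $j$ with $1\leq j<n$.
\end{lemma}

\begin{proof}
  Write $p_j=t-a_j$. Since $R=p_jR\oplus E$, the right ideal $p_jR$ is maximal. For
  $x\in E$ we have
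  \begin{equation}\label{eq:comm}
  xp_{j+1}-p_jx=a_jx-xa_{j+1}.
  \end{equation}
  Put $y_0=1$ and $y_j=y_{j-1}d_{j-1}p_j^{-1}$, so that $y=y_nd_n$. If
  $y_{j-1}\in Q_{j-1}$, then the image of $y_j$ in $Q/Q_{j-1}$ is annihilated by
  $p_jR$, so it generates a module which is zero or simple. By induction,
  $y_j\in Q_j$ for all $j$, and hence $y\in Q_n$. This part of the argument allows
  any of the $d_j$ to be zero.

  If $d_j=a_jx-xa_{j+1}$, then \eqref{eq:comm} gives
  $p_j^{-1}d_jp_{j+1}^{-1}=p_j^{-1}x-xp_{j+1}^{-1}$. So $y$ is a difference of two
  products of the same form with $n-1$ inverses each, and $y\in Q_{n-1}$.

  Suppose, conversely, that $d_j\notin B_E(a_j,a_{j+1})$ for $1\leq j<n$. We prove by
  induction that $y_j\notin Q_{j-1}$. Since $y_1p_1=d_0$ is a nonzero constant,
  $y_1\notin R$. Now let $j<n$, assume that $y_j\notin Q_{j-1}$, and suppose that
  $y_{j+1}\in Q_j$. Let $\xi$ and $\eta$ be the images of $y_j$ and $y_{j+1}$ in the
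  semisimple module $Q_j/Q_{j-1}$. Then
  $$
  \xi\neq 0,\qquad \xi p_j=0,\qquad \eta p_{j+1}=\xi d_j.
  $$
  The submodule $\xi R=\xi E$ is a direct summand. A projection onto it sends $\eta$
  to $\xi x$, for some $x\in E$, and so $\xi xp_{j+1}=\xi d_j$. By \eqref{eq:comm},
  $$
  \xi\,(a_jx-xa_{j+1}-d_j)=0.
  $$
  Nonzero elements of $E$ are units of $R$, so $d_j=a_jx-xa_{j+1}$, a contradiction.
  Therefore $y_n\notin Q_{n-1}$, and the same holds for $y=y_nd_n$.
\end{proof}

The next result takes the place of the matrix criterion of Gon\c{c}alves and Shirvani
used in \cite[Theorem~2.2]{FG15}. It imitates the construction of free groups from
units $1+r$ with $r^2=0$, as in \cite{MS97,Sa99}. A division ring has no such $r\neq0$,
but it suffices that the pole of $r^2$ have smaller order than expected.

\begin{theorem}\label{T:Criterion}
  Let $E$ be a division ring, let $F\subseteq E^{\times}$, and suppose that
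  $a,a',z,b,c\in E$ satisfy
  \begin{enumerate}[(a)]
  \item $z\notin B_E(a,a')$;\label{C:a}
  \item $cb\in B_E(a',a)$; and\label{C:b}
  \item $cfb\notin B_E(a',a)$ for all $f\in F$.\label{C:c}
  \end{enumerate}
  Fix $f_0\in F$ and, in the rational extension $E(\kappa,t,s)$, put
  $$
  g=1+\kappa f_0\quad\text{and}\quad w=1+s\,b(t-a)^{-1}z(t-a')^{-1}c.
  $$
  Then $u=wgwg^{-1}$ is $F$-free.
\end{theorem}

\begin{proof}
  Let $E'=E(\kappa)$ and $B=B_{E'}(a',a)$. Put $b_1=b$, $c_1=c$, $b_2=gb$ and
  $c_2=cg^{-1}$; these are nonzero by \eqref{C:c}. For $f\in F$, the constant term of
  $c_ifb_j$ is $cfb$. The coefficients of $\kappa$ in $c_1b_2$ and $c_2b_1$ are
  $cf_0b$ and $-cf_0b$. By Lemma~\ref{L:Coeff}, we have $z\notin B_{E'}(a,a')$ and
  \begin{equation}\label{eq:pairing}
  c_ib_i\in B,\qquad c_1b_2,\,c_2b_1\notin B,\qquad c_ifb_j\notin B,
  \end{equation}
  for all $i,j\in\{1,2\}$ and $f\in F$.

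  Let $Q=E'(t)$, and put $r_i=b_i(t-a)^{-1}z(t-a')^{-1}c_i\in Q$ and $w_i=1+sr_i$.
  Then $u=w_1w_2$. Given an $F$-word $W$, we can therefore write
  $$
  W(u)=w_{i_1}^{\varepsilon_1}h_1w_{i_2}^{\varepsilon_2}h_2\cdots
  h_{q-1}w_{i_q}^{\varepsilon_q},\qquad q\geq 2,\quad\varepsilon_j=\pm1,
  $$
  where, for each $j<q$, either $h_j\in F$, or $h_j=1$ and $i_j\neq i_{j+1}$. In both
  cases $c_{i_j}h_jb_{i_{j+1}}\notin B$, by \eqref{eq:pairing}.

  Expand $W(u)$ in $Q[[s]]$. The coefficient of $s^q$ is
  $$
  \sum_{m_1+\dots+m_q=q}\binom{\varepsilon_1}{m_1}\cdots\binom{\varepsilon_q}{m_q}\,
  r_{i_1}^{m_1}h_1r_{i_2}^{m_2}\cdots h_{q-1}r_{i_q}^{m_q}.
  $$
  Each product $r_{i_1}^{m_1}h_1\cdots h_{q-1}r_{i_q}^{m_q}$ has the form considered
  in Lemma~\ref{L:Pole}, over $E'$ and with $n=2q$. If some $m_j\geq2$, it contains a
  factor $(t-a')^{-1}c_ib_i(t-a)^{-1}$, and so it lies in $Q_{2q-1}$. The only other
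  term has all $m_j=1$, and equals $\pm r_{i_1}h_1\cdots h_{q-1}r_{i_q}$. The
  constants between consecutive inverses in this term are, alternately, $z$ and
  $c_{i_j}h_jb_{i_{j+1}}$. By Lemma~\ref{L:Pole} it does not lie in $Q_{2q-1}$. Hence
  the coefficient of $s^q$ is not zero, and $W(u)\neq 1$.
\end{proof}

\begin{example}\label{Ex:Weyl}
Let $E$ be the division ring of quotients of the Weyl algebra
$\Q\langle v,x : vx-xv=1\rangle$, and let $B=B_E(v,v)$. In the ring
$\Q(x)((v^{-1}))\supseteq E$ of pseudodifferential operators, commutation with $v$
differentiates the coefficients. So $x^{-1}v^m\notin B$ for all $m\in\Z$, whereas
$v^m=v(xv^m)-(xv^m)v\in B$. Since $x^{-1}v^nx=v^n+nx^{-1}v^{n-1}$,
Theorem~\ref{T:Criterion} applies with $a=a'=v$, $b=x$, $c=z=x^{-1}$ and
$F=\{v^n : n\neq0\}$.
\end{example}


\section{Inner derivations of a division ring}\label{S:Der}

To apply Theorem~\ref{T:Criterion} we need equations $ax-xa'=z$ that have no solution.
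Let us call a pair $(a,a')$ \emph{admissible in $E$} if
$$
B_E(a,a')\neq E\quad\text{and}\quad 0\neq B_E(a',a)\neq E.
$$
We write $\delta_a$ for the inner derivation $x\mapsto ax-xa$, and $C_E(a)$ for the
centralizer of $a$ in $E$. For noncentral $a$, the pair $(a,a)$ is admissible exactly
when $\delta_a$ is not surjective. The purpose of this section is to find admissible
pairs without that assumption.

Let $D$ be any division ring and fix a noncentral $v\in D$. Put $\delta=\delta_v$ and
$C=C_D(v)$. The map $\delta$ is right $C$-linear, so $D$ is a right module over the
polynomial ring $C[X]$, with
$$
d\cdot\sum_j\gamma_jX^j=\sum_j\delta^j(d)\gamma_j\qquad(d\in D,\ \gamma_j\in C).
$$
Let $T$ be the set of elements of $D$ annihilated by some nonzero polynomial. Thus
$d\in T$ if and only if $d\cdot C[X]$ is finite-dimensional over $C$. As $C[X]$ is a
domain,
\begin{equation}\label{eq:torsion}
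d\notin T\ \text{ and }\ 0\neq P\in C[X]\quad\text{imply}\quad d\cdot P\notin T.
\end{equation}

The following lemma is related to the work of Bell and Rogalski \cite{BR14} on free
subalgebras, from which we borrow the use of an invariant ideal of denominators. The
separate treatment of the equation $\delta(x)=1$ below also has a counterpart there.

\begin{lemma}\label{L:Shift}
  If $d\in D\setminus T$, then $d$ lies neither in $B_{D(\tau)}(v,v+\tau)$ nor in
  $B_{D(\tau)}(v+\tau,v)$.
\end{lemma}

\begin{proof}
  Suppose otherwise. Then $\delta(x)-\varepsilon\tau x=d$ for some $x\in D(\tau)$ and
  $\varepsilon=\pm1$, where $\delta$ still denotes commutation with $v$. The set
  $J=\{q\in D[\tau] : xq\in D[\tau]\}$ is a nonzero right ideal of $D[\tau]$. It is
  stable under $\delta$, because for $q\in J$ we have
  $$
  x\delta(q)=\delta(xq)-\delta(x)q=\delta(xq)-\varepsilon\tau xq-dq\in D[\tau].
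  $$
  Let $q=\sum_j\gamma_j\tau^j$ be a monic element of $J$ of least degree. Then
  $\delta(q)$ has smaller degree, so $\delta(q)=0$ and all $\gamma_j$ lie in $C$. The
  polynomial $y=xq$ satisfies
  $$
  \delta(y)-\varepsilon\tau y=dq.
  $$
  The additive map $D[\tau]\to D$ given by
  $\sum_jy_j\tau^j\mapsto\sum_j\varepsilon^j\delta^j(y_j)$ sends the left-hand side to
  $0$. Hence $\sum_j\varepsilon^j\delta^j(d)\gamma_j=0$, and $d\in T$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Cases}
  For a noncentral element $v$ of a division ring $D$, at least one of the following
  holds:
  \begin{enumerate}[(I)]
  \item $1\notin\delta(D)$, and $(v,v)$ is admissible in $D$;\label{i1}
  \item $T\neq D$, and $(v,v+\tau)$ is admissible in $D(\tau)$;\label{i2}
  \item $\charac D=p>0$, the element $v$ is noncentral in $D_1=C_D(v^p)$, and $(v,v)$
    is admissible in $D_1$.\label{i3}
  \end{enumerate}
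\end{theorem}

\begin{proof}
  If $1\notin\delta(D)$, we are in case \eqref{i1}. So let $x\in D$ satisfy
  $\delta(x)=1$.

  Suppose that $\charac D=0$. The powers $1,x,x^2,\dots$ are right linearly
  independent over $C$, since $\delta^n$ sends $\sum_{j\leq n}x^j\gamma_j$ to
  $n!\,\gamma_n$. Multiplying a relation on the left by a large power of $x$, we see
  that the negative powers of $x$ are independent as well. Now
  $\delta^j(x^{-1})=(-1)^jj!\,x^{-j-1}$, so $x^{-1}\notin T$. By Lemma~\ref{L:Shift},
  both $B_{D(\tau)}(v,v+\tau)$ and $B_{D(\tau)}(v+\tau,v)$ are proper. The latter is
  nonzero, because
  \begin{equation}\label{eq:one}
  1=(v+\tau)\tau^{-1}-\tau^{-1}v\in B_{D(\tau)}(v+\tau,v).
  \end{equation}
  Thus \eqref{i2} holds.

  Suppose that $\charac D=p>0$. Then $\delta^p=\delta_{v^p}$, so the division ring
  $D_1$ is the kernel of $\delta^p$. It contains $v$ and $x$. The restriction of
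  $\delta$ to $D_1$ is nonzero and nilpotent, hence not surjective. Thus \eqref{i3}
  holds.
\end{proof}

We shall also need a variant of an observation of Herstein \cite{He78} on the subring
generated by the image of a derivation.

\begin{lemma}\label{L:Subring}
  Let $f$ be a noncentral element of a division ring $E$. If a subring $A$ of $E$
  contains $\delta_f(x)$ and $x\delta_f(x)$ for every $x\in E$, then $A=E$.
\end{lemma}

\begin{proof}
  Write $\partial=\delta_f$. For all $x,y\in E$,
  $$
  x\partial^2(y)=\partial(x\partial(y))-\partial(x)\partial(y)\in A.
  $$
  If $\partial^2\neq0$, this shows that $A=E$. Assume that $\partial^2=0$, and choose
  $y$ with $\partial(y)\neq0$. Then $x=y\partial(y)^{-1}$ satisfies $\partial(x)=1$.
  So $x=x\partial(x)\in A$, and $\gamma=\partial(x\gamma)\in A$ for every
  $\gamma\in C_E(f)$. For any $e\in E$, both $\partial(e)$ and $e-x\partial(e)$ lie in
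  $C_E(f)$. Therefore $e\in A$.
\end{proof}


\section{Proof of Theorem \ref{T:Main}}\label{S:Main}

We first show that one admissible pair serves for all noncentral elements. No
hypothesis on the center is needed until the final step.

\begin{proposition}\label{P:Finite}
  Let $E$ be a division ring with an admissible pair, and let $F$ be a finite set of
  noncentral elements of $E$. Then some rational extension of $E$ contains an $F$-free
  element.
\end{proposition}

\begin{proof}
  Let $(a,a')$ be admissible, choose $z\in E\setminus B_E(a,a')$, and put
  $B=B_E(a',a)$. The set $A=\{x\in E : Bx\subseteq B\}$ is a subring of $E$. It is
  proper, for otherwise $B$ would be a nonzero proper right ideal of $E$. By
  Lemma~\ref{L:Subring}, for each $f\in F$ there exist $x_f\in E$ and $e_f\in B$ such
  that
  \begin{equation}\label{eq:witness}
  e_f\delta_f(x_f)\notin B\quad\text{or}\quad e_fx_f\delta_f(x_f)\notin B.
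  \end{equation}
  Let $E'$ be obtained from $E$ by adjoining indeterminates $\lambda_f$ and $\mu_f$,
  for $f\in F$, and put
  $$
  b=1+\sum_{f\in F}\lambda_fx_f\quad\text{and}\quad
  c=\Bigl(\sum_{f\in F}\mu_fe_f\Bigr)b^{-1}.
  $$

  We check the hypotheses of Theorem~\ref{T:Criterion} in $E'$. Condition \eqref{C:a}
  follows from Lemma~\ref{L:Coeff}. Condition \eqref{C:b} holds because
  $cb=\sum_f\mu_fe_f$. For \eqref{C:c}, we use the identity
  \begin{equation}\label{eq:conj}
  \begin{split}
  (1+\lambda x)^{-1}f(1+\lambda x)&=f+\lambda(1+\lambda x)^{-1}\delta_f(x)\\
  &=f+\lambda\delta_f(x)-\lambda^2x\delta_f(x)+\cdots.
  \end{split}
  \end{equation}
  It shows that the coefficients of $\mu_f\lambda_f$ and of $\mu_f\lambda_f^2$ in the
  power series $cfb$ are $e_f\delta_f(x_f)$ and $-e_fx_f\delta_f(x_f)$. By
  \eqref{eq:witness} and Lemma~\ref{L:Coeff}, $cfb\notin B_{E'}(a',a)$. So
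  Theorem~\ref{T:Criterion} gives an $F$-free element of $E'(\kappa,t,s)$.
\end{proof}

\begin{proposition}\label{P:Generic}
  Let $D$ be any division ring and let $v\in D$ be noncentral. Then some rational
  extension of $D$ contains a $\{v,v^{-1}\}$-free element.
\end{proposition}

\begin{proof}
  Let $E$ be $D$, $D(\tau)$ or $D_1$, according to the case of Theorem~\ref{T:Cases}
  that occurs. Then $E$ has an admissible pair and $v$ is noncentral in $E$, so
  Proposition~\ref{P:Finite} applies. Every rational extension of $E$ is contained in
  a rational extension of $D$.
\end{proof}

Now let $D$, $N$ and $v$ be as in Theorem~\ref{T:Main}, and put $F=\{v,v^{-1}\}$. By
Proposition~\ref{P:Generic} and Lemma~\ref{L:Spec}, $D^{\times}$ contains an $F$-free
element. Let $(N_{\alpha})_{\alpha\leq\gamma}$ be a chain from $N$ to $D^{\times}$ as
in the definition of an almost ascendant subgroup. Let $\beta$ be the least ordinal
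for which $N_{\beta}$ contains an $F$-free element, and let $u$ be such an element.

Suppose that $\beta>0$. By minimality, $\beta$ is not a limit ordinal, so
$\beta=\alpha+1$. As in Hartley's treatment of almost subnormal subgroups \cite{Ha89},
we descend by means of powers and conjugates.
\begin{enumerate}[(i)]
\item \textit{$N_{\alpha}$ has finite index in $N_{\beta}$:} Then $u^n\in N_{\alpha}$
  for some $n>0$.
\item \textit{$N_{\alpha}$ is normal in $N_{\beta}$:} Then
  $(uvu^{-1})(u^2vu^{-2})\in N_{\alpha}$, because $v\in N_{\alpha}$.
\end{enumerate}
In both cases $N_{\alpha}$ contains an $F$-free element, by
Lemma~\ref{L:Words}\eqref{W:3}, against the choice of $\beta$. Hence $\beta=0$ and
$u\in N$. By Lemma~\ref{L:Words}\eqref{W:2}, $\{u,v^{-1}uv\}$ is a free pair, and
Theorem~\ref{T:Main} is proved.

\begin{remark}
  In characteristic $0$, case \eqref{i3} of Theorem~\ref{T:Cases} does not occur. So,
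  if the center $k$ is uncountable, $D^{\times}$ contains an $F$-free element for
  every finite set $F$ of noncentral elements. For instance, let $v_1,\dots,v_n$ have
  distinct images in $D^{\times}/k^{\times}$, with $n\geq2$, and take
  $F=\{v_iv_j^{-1} : i\neq j\}$. The argument of Lemma~\ref{L:Words}\eqref{W:2} then
  gives an element $u$ whose conjugates $v_1^{-1}uv_1,\dots,v_n^{-1}uv_n$ freely
  generate a free group.
\end{remark}


\section{Proof of Theorem \ref{T:Partner}}\label{S:Partner}

For $v\in D\setminus k$, consider the countable set
$F_v=\{v^n : n\in\Z,\ v^n\notin k\}$. An element $u\in D^{\times}$ is a partner of $v$
if and only if it is $F_v$-free. Indeed, a partner is clearly $F_v$-free. Conversely,
every nontrivial element of $\langle x\rangle\ast\langle\bar{v}\rangle$ is conjugate to
the image of an $F_v$-word, and the value of that word at an $F_v$-free element is
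noncentral, by Lemma~\ref{L:Words}\eqref{W:1}. The last assertion of the theorem
therefore follows from Lemma~\ref{L:Spec}.

We keep the notation $\delta$, $C$ and $T$ of Section~\ref{S:Der}.

\medskip

\noindent\textit{Elements of finite order:} let $\bar{v}$ have order $m$. Left and right
multiplication by $v$ are commuting operators on $D$ which are algebraic over $k$, so
$\delta$ is algebraic over $k$. Since $\delta(1)=0$, its minimal polynomial has the
form $P(X)X$. Then $P(\delta)$ is nonzero and vanishes on $\delta(D)$. Hence $\delta$
is not surjective, and $(v,v)$ is admissible in $D$.

By Proposition~\ref{P:Finite} and Lemma~\ref{L:Spec}, $D^{\times}$ contains an $F$-free
element $u$ for $F=\{v^n : 0<|n|<m\}$. The value at $u$ of an $F_v$-word is the value of
an $F$-word times an element of $k^{\times}$, so it is noncentral. Thus $u$ is a partner
of $v$, which proves \eqref{P:1}.

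\medskip

\noindent\textit{Elements of infinite order:} here $F_v=\{v^n : n\neq0\}$. A partner of
$v$ commutes with no positive power of $v$, so the condition in \eqref{P:2} is
necessary. Assume that it holds. By Lemma~\ref{L:Spec}, it is enough to satisfy the
hypotheses of Theorem~\ref{T:Criterion}, with $F=F_v$, in a rational extension of $D$.

Write $\theta_n=\delta_{v^n}$; this is an endomorphism of the $C[X]$-module $D$. Since
$x\cdot(X+v)=vx$ for $x\in D$, we have, for $n>0$,
\begin{equation}\label{eq:theta}
\theta_n(x)=x\cdot P_n,\quad\text{where } P_n=(X+v)^n-v^n,\quad\text{and}\quad
\theta_{-n}(x)=-v^{-n}\theta_n(x)v^{-n}.
\end{equation}
The polynomials $P_n$ are nonzero and central in $C[X]$, and $P_n$ divides $P_{nm}$. The
map $x\mapsto vxv$ is a module automorphism of $D$. We distinguish two cases.

\begin{enumerate}[(1)]
\item \textit{$T\neq D$:} Choose $d\in D\setminus T$. By \eqref{eq:torsion} and
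  \eqref{eq:theta}, $\theta_n(d)\notin T$ for all $n\neq0$. In $D(\tau)(\lambda)$, take
  $$
  a=v,\quad a'=v+\tau,\quad z=d,\quad b=1+\lambda d,\quad c=b^{-1}.
  $$
  Condition \eqref{C:a} follows from Lemmas~\ref{L:Shift} and \ref{L:Coeff}, and
  condition \eqref{C:b} from \eqref{eq:one}. By \eqref{eq:conj}, the coefficient of
  $\lambda$ in $cv^nb$ is $\theta_n(d)$. By Lemma~\ref{L:Shift} it does not lie in
  $B_{D(\tau)}(a',a)$, so Lemma~\ref{L:Coeff} gives \eqref{C:c}.

\item \textit{$T=D$:} In this case $1\notin\delta(D)$. This follows from
  Theorem~\ref{T:Cases} if $\charac k=0$, and it is part of the hypothesis otherwise.

  We claim that $\ker\theta_n^2=\ker\theta_n$ for all $n>0$. If $\theta_n^2(y)=0$ and
  $\theta_n(y)\neq0$, then $\theta_n\bigl(y\theta_n(y)^{-1}\bigr)=1$. But
  $\theta_n(D)\subseteq\delta(D)$, because $P_1=X$ divides $P_n$. This contradiction
  proves the claim.

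  Let $d$ commute with no positive power of $v$, and let $M_0=d\cdot C[X]$. This module
  is finite-dimensional over $C$, and $\theta_n(M_0)$ is a nonzero submodule of it for
  each $n>0$. Choose $m>0$ for which $M=\theta_m(M_0)$ has least dimension. Then
  $M=e\cdot C[X]$, where $e=\theta_m(d)\neq0$. For $n>0$, the polynomial $P_nP_m$
  divides $P_{nm}^2$, so
  $$
  \theta_{nm}^2(M_0)\subseteq\theta_n(M)\subseteq M.
  $$
  By the claim, $\theta_{nm}^2(M_0)$ has the same dimension as $\theta_{nm}(M_0)$, which
  is at least the dimension of $M$. Hence $\theta_n(M)=M$. Also $vMv=M$, because
  $vMv\subseteq M$ and $M$ is finite-dimensional. By \eqref{eq:theta}, $\theta_n$
  restricts to an automorphism of $M$ for every $n\neq0$. As $\delta=\theta_1$, the
  element $e_n=\delta(\theta_n(e))$ generates $M$. Since $C[X]=C[X+v]$, this means that
  \begin{equation}\label{eq:gen}
  M=\sum_{j\geq0}v^je_nC\qquad\text{for all } n\neq0.
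  \end{equation}

  In $E=D(\lambda,\mu)$, take
  $$
  a=a'=v,\quad z=1,\quad b=1+\lambda e,\quad
  c=\delta\bigl(e^{-1}(1-\mu v)^{-1}\bigr)\,b^{-1}.
  $$
  Condition \eqref{C:a} follows from Lemma~\ref{L:Coeff}, and \eqref{C:b} is clear. By
  \eqref{eq:conj}, the coefficient of $\lambda\mu^j$ in $cv^nb$ is
  $$
  \delta(e^{-1}v^j)\,\theta_n(e)=\delta\bigl(e^{-1}v^j\theta_n(e)\bigr)-e^{-1}v^je_n.
  $$
  Suppose that $cv^nb\in B_E(v,v)$ for some $n\neq0$. Then Lemma~\ref{L:Coeff} gives
  $e^{-1}v^je_n\in\delta(D)$ for all $j\geq0$. Since $\delta(D)$ is a right
  $C$-subspace, \eqref{eq:gen} yields $e^{-1}M\subseteq\delta(D)$. As $e\in M$, we get
  $1\in\delta(D)$, a contradiction. So \eqref{C:c} holds.
\end{enumerate}

The proof of Theorem~\ref{T:Partner} is complete.

\begin{remark}
  The condition in Theorem~\ref{T:Partner}\eqref{P:2} can fail, so finite generation
  cannot be dropped from Theorem~\ref{T:Naive}. Let $K=\mathbb{C}(y_1,y_2,\dots)$, and
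  let $\sigma$ be the $\mathbb{C}$-automorphism of $K$ that multiplies $y_n$ by a
  primitive $n$th root of unity. In the division ring of quotients of $K[v;\sigma]$, no
  positive power of $v$ is central. However, each element involves only
  $v,y_1,\dots,y_n$, for some $n$, and so commutes with $v^{n!}$.
\end{remark}


\section{Proof of Theorem \ref{T:Cstar}}\label{S:Cstar}

Let $G=D^{\times}/k^{\times}$, and identify its elements with their images in the
reduced $C^{\ast}$-algebra $C^{\ast}_r(G)$. Let $\tr$ be the canonical trace, which is
faithful. We use the averaging argument of Powers \cite{Po75}, together with the
following case of Haagerup's inequality \cite[Lemma~1.4]{Ha79}: if $g_1,\dots,g_n$
freely generate a free subgroup of a discrete group, then
$\|g_1+\dots+g_n\|\leq2\sqrt{n}$ in its reduced $C^{\ast}$-algebra.

Let $v_1,\dots,v_m\in D\setminus k$. By Proposition~\ref{P:Generic} and
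Lemma~\ref{L:Spec}, there is $u\in D^{\times}$ which is $\{v_i,v_i^{-1}\}$-free for every
$i$. Fix $v=v_i$ and put $x_j=u^jvu^{-j}$, for $j\geq1$. A nonempty reduced word in the
elements $x_1^{-1}x_j$, $j\geq2$, becomes, after the factors $x_1x_1^{-1}$ are cancelled,
a nonempty product $x_{j_1}^{\pm1}\cdots x_{j_l}^{\pm1}$ in which consecutive indices are
distinct. This is the value at $u$ of a $\{v,v^{-1}\}$-word, so it is noncentral by
Lemma~\ref{L:Words}\eqref{W:1}. Thus the elements $\bar{x}_1^{-1}\bar{x}_j$, $j\geq2$,
freely generate a free subgroup of $G$, and
$$
\Bigl\|\frac1n\sum_{j=1}^n\bar{u}^j\bar{v}\bar{u}^{-j}\Bigr\|
=\frac1n\Bigl\|1+\sum_{j=2}^n\bar{x}_1^{-1}\bar{x}_j\Bigr\|\leq\frac{1+2\sqrt{n-1}}{n}.
$$

The group algebra $\mathbb{C}G$ is dense in $C^{\ast}_r(G)$, and both $\tr$ and averaging
over conjugates have norm one. It follows that, for every $y\in C^{\ast}_r(G)$ and every
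$\epsilon>0$, there are $g\in G$ and $n\geq1$ with
$$
\Bigl\|\frac1n\sum_{j=1}^ng^jyg^{-j}-\tr(y)1\Bigr\|<\epsilon.
$$
Hence every tracial state coincides with $\tr$. A nonzero ideal contains a positive
element $y$ with $\tr(y)=1$; taking $\epsilon=1$, we see that it contains an invertible
element. So $C^{\ast}_r(G)$ is simple, and Theorem~\ref{T:Cstar} follows.


\section{Final remarks}\label{S:Rem}

The size of the center is used only in Lemma~\ref{L:Spec}. For a countable center, our
argument gives free pairs in a rational extension of $D$, but not in $D$ itself. It does
prove Theorem~\ref{T:Main} for $D=D_0(t_1,t_2,\dots)$, with infinitely many
indeterminates and $D_0$ arbitrary. Indeed, $v$ lies in some $D_0(t_1,\dots,t_r)$, and
every rational extension of this division ring embeds in $D$ over it.

In characteristic $p$, case \eqref{i3} of Theorem~\ref{T:Cases} passes to a division
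subring in which $v^p$ is central. This does no harm in Theorem~\ref{T:Main}, but it
accounts for the extra hypothesis in Theorem~\ref{T:Partner}\eqref{P:2}.

\begin{problem}
Decide whether Theorem~\ref{T:Naive} holds in positive characteristic.
\end{problem}


\end{document}
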